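\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{{\bf Removing a highly connected subgraph at a constant loss of connectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  We prove that for every $\ell$ there is a $c$ such that, for all $k$, every $(k+c)$-connected graph $G$ has an
  $\ell$-connected subgraph $H$ with $G-X$ being $k$-connected for {\em every} $X \subseteq V(H)$.
  One can take $c=O(\ell \log \ell)$, and even $c=O(\ell)$, which is optimal, once $k$ is large in terms of $\ell$.
  Earlier results required connectivity quadratic in $k$ ({\sc K\"uhn} and {\sc Osthus}) or at least $641k$
  ({\sc Zhou}, {\sc Yan}, and {\sc Gao}).

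  Consequently, any kind of subgraph which is forced by high connectivity can be removed at a loss of connectivity
  independent of $k$. For example, the connectivity needed for a subdivision of $K_t$ whose removal leaves a
  $k$-connected graph is $k+\Theta(t^2)$ for all large $k$.

  Unless $G$ has an $\ell$-connected subgraph on $O(\ell)$ vertices, there is no loss at all:
  It suffices that $G$ is $k$-connected and has minimum degree at least $k+c$.
\end{abstract}

\section{Introduction}

How much connectivity does it cost to remove a subgraph of a given kind?
For cycles, {\sc Thomassen} found that the price is a constant:
A $(k+3)$-connected graph $G$ always has a cycle $H$ for which $G-V(H)$ is $k$-connected \cite{Thomassen1981}.
{\sc Fujita} and {\sc Kawarabayashi} obtained bounds of the same form for even cycles and for subdivisions of $K_4$ minus an edge
(see \cite{FK} and \cite[Theorem 2]{Kriesell}). {\sc Kriesell} took the next step for $k=1$. Answering a question of
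{\sc K\"uhnel}, he showed that $4$-connected graphs, and even connected graphs of minimum degree at least $4$,
have nonseparating subdivisions of $K_4$ \cite{Kriesell}.

He placed these results in the following general setting. Let ${\cal H}$ be a class of graphs such that all $\ell$-connected
graphs have a subgraph in ${\cal H}$. Denote by $f_{\cal H}(k)$ the least connectivity which guarantees
a subgraph $H \in {\cal H}$ of $G$ such that $G-V(H)$ is $k$-connected. That this number exists is a consequence of a partition theorem.

\begin{theorem}
  \cite{KO}
  \label{T1}
  The vertices of a $2^{16}k^2$-connected graph can be partitioned into sets $S,T$ which induce $k$-connected graphs,
  in such a way that each vertex of $S$ has at least $k$ neighbors in $T$.
\end{theorem}

{\sc K\"uhn} and {\sc Osthus}, to whom this is due, asked for a linear bound, and {\sc Zhou}, {\sc Yan}, and {\sc Gao}
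recently replaced $2^{16}k^2$ by $641k$ \cite{ZYG}. Thus $f_{\cal H}(k) \leq 641 \max\{k,\ell\}$.
To our knowledge, no bound of the form $k+O(1)$ has been published even for the subdivisions of $K_4$.
There is a similar gap for the weaker task of partitioning a graph into a $k$-connected and an $\ell$-connected part.
{\sc Thomassen} conjectured that connectivity $k+\ell+1$ is enough \cite{Thomassen1983}, whereas the general bounds
of {\sc Hajnal} \cite{Hajnal} and {\sc Krone} \cite{Krone} are about $4(k+\ell)$ and $3(k+\ell)$, respectively.

We show that the behavior known for cycles is shared by {\em all} such classes ${\cal H}$:
\[ f_{\cal H}(k) \leq k+O(\ell \log \ell) \mbox{ for all } k, \qquad
   f_{\cal H}(k) \leq k+O(\ell) \mbox{ for all } k \geq k_0(\ell), \]
where the implicit constants are absolute (Corollary \ref{C2}). This comes from an additive version of Theorem \ref{T1}
(Corollary \ref{C1}), which gives the same bounds for {\sc Thomassen}'s partition problem.
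The main result, Theorem \ref{T2}, says more: The extra connectivity is needed only in the presence of a
small $\ell$-connected subgraph, and otherwise extra {\em minimum degree} does the job.

The proof has two parts.
\begin{itemize}
  \item[(a)]
    We find a set of vertices which spans many edges, but whose deletion lowers the minimum degree
    only by a constant (Section \ref{S2}). A random set of density about $\ell/k$ is of no use here,
    since there will be too many vertices with an exceptional number of neighbors in it.
  \item[(b)]
    If deleting such a set creates a small cut, then we apply (a) again behind that cut. Before deleting the new set,
    we release enough of its vertices to link the old cut to a highly connected place, and we have to do so
    without destroying its density (Sections \ref{S3} and \ref{S4}).
\end{itemize}
The extremal choice in (b), and the count showing that it can be improved, are adapted from the proof
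of {\sc Mader}'s conjecture on connectivity keeping trees by {\sc Liu} and {\sc Ning} \cite[Section 2, in particular Claim 2]{LN}.
They delete boundedly many vertices; our sets have unbounded size, and we link the old cut by a different method.

Graphs are finite and simple, a $k$-connected graph has more than $k$ vertices, and logarithms are binary.
For $X \subseteq V(G)$, $N_G(X)$ is the set of vertices outside $X$ with a neighbor in $X$.
We use {\sc Mader}'s theorem that every graph of average degree at least $4\ell$ has an $\ell$-connected subgraph \cite{Mader}.
No attempt is made to optimize constants.

\section{Dense subgraphs meeting every neighborhood in few vertices}
\label{S2}

Let $G$ have minimum degree at least $n$. For each vertex $v$, fix a set $N^+(v)$ of exactly $n$ neighbors, the
{\em out-neighbors} of $v$; a pair $(v,w)$ with $w \in N^+(v)$ is an {\em arc}. Given an integer $b$, we call a set of vertices {\em thin}
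if it contains at most $b$ vertices of each $N^+(v)$, and {\em good} if it is the union of two thin sets.
Both properties pass to subsets. On a first reading of the following lemma, one may take $Y_0=V(G)$ and $A_1=A_2=Z=\emptyset$.

\begin{lemma}
  \label{L1}
  Let $j \geq 1000$ and $n \geq b \geq 620j$ be integers such that $b \geq 23j+\log n$ or $n \geq j^{1000j}$.
  Let $Y_0 \neq \emptyset$, $A_1$, $A_2$, $Z$ be disjoint sets of vertices such that
  \begin{itemize}
    \item[(i)] $A_1,A_2$ are thin and $|Z| \leq 40n$,
    \item[(ii)] every vertex with an out-neighbor in $Y_0$ belongs to $Y_0 \cup A_1 \cup A_2 \cup Z$,
    \item[(iii)] at least half of the vertices of $Y_0$ have at least $n/2$ out-neighbors in $Y_0$.
  \end{itemize}
  Then some nonempty good set $A' \subseteq Y_0 \cup A_1 \cup A_2$ spans at least $j|A'|/30$ edges.
\end{lemma}

{\bf Proof.}
It suffices to find thin sets $R',B \subseteq Y_0 \cup A_1 \cup A_2$ such that
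\begin{equation}
  \label{goal}
  |R'|<14|B|, \mbox{ and each vertex of $B$ has at least $j$ out-neighbors in $R'$,}
\end{equation}
for then $A':=R' \cup B$ spans at least $j|B|/2 \geq j|A'|/30$ edges.

Let $m:=\lceil n/2 \rceil$. For a vertex $z$ and $Y \subseteq Y_0$, put $d_z(Y):=|N^+(z) \cap Y|$ and
\[ \omega_z(Y):=\binom{\min\{d_z(Y),m\}}{j} \Big/ \binom{m}{j}, \qquad
   \mu:=\max_{\emptyset \neq Y \subseteq Y_0} \frac{1}{|Y|} \sum_{z \notin Z} \omega_z(Y). \]
By (iii), $\mu \geq 1/2$ and $|Y_0| \geq n/2$.

\medskip

{\bf Case 1.} $b \geq 23j+\log n$ or $\mu \geq n^{1/100}$.

We combine random sampling with a degeneracy ordering; for graphs instead of $j$-sets, this combination also occurs in \cite{ZYG}.
We always have $\binom{d_z(Y)}{j} \leq \binom{n}{j} \omega_z(Y)$. So, for nonempty $Y \subseteq Y_0$, there are at most
$\mu \binom{n}{j}|Y|$ pairs $(z,T)$ where $z \notin Z$ and $T$ is a $j$-subset of $N^+(z) \cap Y$, and some vertex of $Y$
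lies in $T$ for at most $j\mu\binom{n}{j}=\mu n \binom{n-1}{j-1}$ of them. Placing such a vertex last and iterating,
we order $Y_0$ such that every $y \in Y_0$ satisfies
\[ \sum_{z \notin Z,\; y \in N^+(z)} \binom{e_z}{j-1} \leq \mu n \binom{n-1}{j-1}, \]
where $e_z$ counts the out-neighbors of $z$ in $Y_0$ preceding $y$.

Let $a:=b-j$. A {\em conflict} of $y$ is a set of $a$ vertices preceding $y$ which lies, together with $y$, in some $N^+(z)$.
Since $\binom{e}{a}/\binom{n-1}{a} \leq \binom{e}{j-1}/\binom{n-1}{j-1}$ for $e \leq n-1$, and $|Z| \leq 40n$,
there are at most $(\mu+40)n\binom{n-1}{a} \leq 81 \mu n (\mathrm{e}n/a)^a$ conflicts of $y$.
Put $p:=(2j/m)(2\mu)^{-1/j}$, and call a subset {\em $p$-random} if its elements are chosen independently with probability $p$.
As $a \geq 22j$, a $p$-random set contains a conflict of $y$ with probability at most
\[ 81\mu n (\mathrm{e}np/a)^a \leq 41 \cdot 2^{-a} n (2\mu)^{1-a/j} \leq 41 \cdot 2^{-22j} =: \eta. \]
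For the last inequality, either $a \geq 22j+\log n$, or $(2\mu)^{a/j-1} \geq (2\mu)^{100} \geq n$.

Let $Y$ attain the maximum $\mu$. By (ii), some $X \in \{Y_0,A_1,A_2\}$ satisfies $\sum_{x \in X} \omega_x(Y) \geq \mu|Y|/3$.
Take independent $p$-random subsets $R \subseteq Y$ and $B_0 \subseteq X$.
Obtain $R'$ from $R$ by discarding each vertex which is the last one of $b+1$ vertices of $R$ in a common set $N^+(z)$.
Let $B$ consist of those $x \in B_0$ which have at least $j$ out-neighbors in $R'$ and, if $X=Y_0$, no conflict in $B_0$.
Then $R'$ and $B$ are thin.

Among $m$ independent trials with success probability $2j/m$, at least $j$ succeed with probability at least $1/2$,
by {\sc Chebyshev}'s inequality. Keeping each success with probability $(2\mu)^{-1/j}$, we see that for
success probability $p$ this event has probability at least $1/(4\mu)$. If it occurs, then a uniformly chosen $j$-set of successes
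lies among the first $d \leq m$ trials with probability $\binom{d}{j}/\binom{m}{j}$. Hence $x \in X$ has at least $j$ out-neighbors
in $R$ with probability at least $\omega_x(Y)/(4\mu)$.

Condition on the set $T$ of the first $j$ of them. Every vertex outside $T$ is now either excluded from $R$ or still
chosen independently with probability $p$. A vertex of $T$ is discarded only if it has a conflict in $R-T$,
so $T \subseteq R'$ with probability at least $1-j\eta$. Consequently,
\[ \mathbb{E}|B| \geq p(1-\eta)(1-j\eta) \sum_{x \in X} \frac{\omega_x(Y)}{4\mu} > \frac{p|Y|}{14} = \frac{\mathbb{E}|R|}{14}, \]
and some outcome satisfies (\ref{goal}).
\hspace*{\fill}$\scriptstyle \Box$

\medskip

{\bf Case 2.} $n \geq j^{1000j}$ and $\mu<n^{1/100}$.

Let $\sigma:=n^{1/(100j)} \geq j^{10}$ and $\gamma:=\sigma^{-3}$, so that $\mu<\sigma^j$.
We may assume that $G[Y_0]$ has no subgraph $K_{j,j}$, since its vertex set would serve as $A'$.
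This time $R$ will be so sparse that a typical vertex has no out-neighbor in it, and $B$ is selected from the rare vertices with
$j$ out-neighbors in $R$. (Sparse random sets of roots are used in \cite{JST} to find small dense subgraphs.)
The difficulty is to keep $B$ thin.

\medskip

{\bf Step I.} {\em An almost regular set of arcs.}

This is the usual dyadic argument. Let $X_0$ be the set of vertices described in (iii), and call $y \in Y_0$ {\em heavy} if it is
an out-neighbor of more than $\sigma^{2j}n$ of them. The set $Y^*$ of heavy vertices has at most $\sigma^{-2j}|X_0|$ elements.
If $d_x(Y^*) \geq m/2$ then $\omega_x(Y^*) \geq 3^{-j}$, so this happens for at most $3^j\mu|Y^*| \leq |X_0|/2$ vertices $x \in X_0$.
Thus there are at least $n|Y_0|/16$ arcs from $X_0$ to non-heavy vertices of $Y_0$.

At least $n|Y_0|/32$ of these arcs end in vertices receiving between $n/32$ and $\sigma^{2j}n$ of them.
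This range is covered by at most $6+2j\log\sigma \leq \sigma/64$ intervals $[d,2d)$ with $n/32 \leq d \leq \sigma^{2j}n$.
So, for one such $d$, the set $Y$ of vertices receiving a number of these arcs in $[d,2d)$ receives at least $2n|Y_0|/\sigma$ in total.
Put $E_x:=N^+(x) \cap Y$ and $X:=\{x \in X_0: |E_x| \geq n/\sigma\}$. At least half of the arcs from $X_0$ to $Y$ start in $X$, whence
\begin{equation}
  \label{arcs}
  \sum_{x \in X}|E_x| \geq \max\{d|Y|/2,\; n|Y_0|/\sigma\}.
\end{equation}
Moreover, every $y \in Y$ lies in fewer than $2d$ of the sets $E_x$, $x \in X$.

\medskip

{\bf Step II.} {\em Exceptional sets.}

We claim:
\begin{itemize}
  \item[(*)]
    If $X' \subseteq X$ and $M \geq \max\{|X'|,n^{1/2}\}$, then there is a set $\Sigma$ of at most $n^{1/10}$ vertices such that
    every $I \subseteq Y-\Sigma$ with $|I| \leq j$ is contained in $E_x$ for at most $\gamma^{|I|}M$ vertices $x \in X'$.
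\end{itemize}
We count as in \cite{KST}. Call $I \subseteq Y$ {\em popular} if it exceeds the stated bound, and let $w:=\lceil 2j\gamma^{-j} \rceil$.
Suppose that there are $w$ disjoint popular sets of the same size $i$, where $1 \leq i \leq j$, and put $u:=\lceil j/i \rceil$.
On average over $x \in X'$, the set $E_x$ contains at least $g:=\gamma^i wM/|X'| \geq 2j$ of them.
By convexity, some $u$ of them are simultaneously contained in $E_x$ for at least
\[ |X'|\binom{g}{u} \Big/ \binom{w}{u} \geq |X'|\Big(\frac{g}{2w}\Big)^u \geq M(\gamma^i/2)^u \geq n^{1/2}\sigma^{-7j} \geq j \]
vertices $x$. This yields a $K_{j,j}$, contradiction. So we take a maximal family of disjoint popular $i$-sets for each $i$,
and let $\Sigma$ be the union of all their members. It meets every popular set of size at most $j$, and $|\Sigma| \leq j^2w \leq n^{1/10}$.
This proves (*).

For $y \in Y$, let $\Sigma_y$ be the set given by (*) for $X'=\{x \in X: y \in E_x\}$ and $M=2d$.

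\medskip

{\bf Step III.} {\em Selecting stars.}

A {\em star} is a pair $(x,T)$ consisting of a {\em center} $x \in X$ and a set $T \subseteq E_x$ of $j$ {\em leaves}. Put
\[ p:=\frac{1}{n\sigma}, \qquad \tau:=j\sigma^2, \qquad \rho_x:=p^{1-j}\,\frac{|E_x|}{d} \Big/ \binom{|E_x|}{j}. \]
Note that $j/(p|E_x|) \leq \tau$. For $I \subseteq E_x$ with $|I|=i \leq j$, summing over the stars with center $x$ gives
\begin{equation}
  \label{weight}
  \sum_{T \supseteq I} \rho_x p^{j-i} \leq \frac{p|E_x|}{d}\Big(\frac{j}{p|E_x|}\Big)^i \leq
  \begin{cases} 32p\tau^i & \mbox{for } i \geq 0,\\ (j/d)\tau^{i-1} & \mbox{for } i \geq 1. \end{cases}
\end{equation}
In particular, $\rho_x \leq 32p\tau^j \leq 1$. Let $R$ be a $p$-random subset of $Y$, and mark each star $(x,T)$ with probability $\rho_x$,
all choices being independent. A star is {\em selected} if it is marked and its leaves are in $R$.
By (\ref{arcs}), the expected number of selected stars is
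\begin{equation}
  \label{Phi}
  \Phi:=\frac{p}{d}\sum_{x \in X}|E_x| \geq \max\{p|Y|/2,\; n^{-2}|Y_0|\}.
\end{equation}

We need a standard moment estimate. Let ${\cal F}$ be a family of stars, $W_0 \subseteq Y$, and $|W_0|+qj \leq j^3$. Suppose that
\begin{equation}
  \label{moment}
  \sum_{(x,T) \in {\cal F}} \rho_x p^{|T-W|} \leq \Lambda \qquad \mbox{whenever } W_0 \subseteq W \subseteq Y,\; |W| \leq j^3.
\end{equation}
Then, conditional on $W_0 \subseteq R$, at least $q$ stars of ${\cal F}$ are selected with probability at most $\Lambda^q/q!$.
Indeed, summing over one star after the other shows that the expected number of ordered $q$-tuples of distinct selected stars from ${\cal F}$ is at most $\Lambda^q$.
To verify (\ref{moment}), we will group the stars according to $T \cap W$ and use (\ref{weight}) together with
\[ \sum_{I \subseteq W}(\gamma\tau)^{|I|} \leq (1+j/\sigma)^{j^3} \leq 2. \]

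Call $(x,T)$ {\em generic} if $T-\{y\}$ avoids $\Sigma_y$ for each $y \in T$. Among the stars with center $x$, the proportion of
non-generic ones is at most $j^2n^{1/10}/(|E_x|-1) \leq 1/10$. A selected generic star is {\em sound} if no other selected star has
the same center, and each of its leaves is a leaf of at most $20j$ selected generic stars.

Condition on the event that a given generic star $(x,T)$ is selected. By (\ref{weight}), a second star with center $x$ is selected with
probability at most $32p(1+\tau)^j \leq 1/10$. For $y \in T$, let ${\cal F}$ consist of the other generic stars with leaf $y$, and let $W_0:=T$.
The leaf set of such a star meets $W$ in $I \cup \{y\}$ for some $I \subseteq W-\{y\}$ avoiding $\Sigma_y$. So the sum in (\ref{moment}) is at most
\[ \sum_{I \subseteq W} 2d\gamma^{|I|} \cdot (j/d)\tau^{|I|} \leq 4j, \]
and at least $20j$ members of ${\cal F}$ are selected with probability at most $(\mathrm{e}/5)^{20j} \leq 1/(10j)$.
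Altogether, the expected number of sound stars is at least $7\Phi/10$.

\medskip

{\bf Step IV.} {\em Making centers and leaves thin.}

A vertex $z$ with $d_z(Y_0)<2j$ cannot obstruct the thinness of a subset of $Y_0$. For any other $z$, define the integer $h \geq 1$ by
\[ n\gamma^{2h}<d_z(Y_0) \leq n\gamma^{2h-2}=:M. \]
Then $\omega_z(Y_0) \geq (d_z(Y_0)/(2n))^j \geq \sigma^{-7hj}=n^{-7h/100}$.
If $h \leq j$ then $M \geq n^{1/2}$, and we let $\Sigma^z$ be the set given by (*) for $X \cap N^+(z)$ and $M$.
If $h>j$ then we put $\Sigma^z:=\emptyset$.
A star with center in $N^+(z)$ is {\em $z$-special} if it has at least $h$ leaves in $\Sigma^z$, and {\em $z$-ordinary} otherwise.
Call $z$ {\em bad} if
\[ |R \cap N^+(z)| \geq 500j, \quad \mbox{or} \quad |R \cap \Sigma^z| \geq 6h, \]
or at least $500j$ of the $z$-ordinary stars are selected.

The first event has probability at most $(Mp)^{500j} \leq \sigma^{-500hj}=n^{-5h}$, and the second one has probability at most
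$(n^{1/10}p)^{6h} \leq n^{-5h}$. For the third one, let $I$ be a set of leaves of a $z$-ordinary star. Then $I \subseteq E_x$ for at most
$M\gamma^{|I|-h+1}=n\gamma^{h-1}\gamma^{|I|}$ vertices $x \in X \cap N^+(z)$. For $h \leq j$ this follows from (*), applied to $I-\Sigma^z$,
and for $h>j$ it is trivial. So the $z$-ordinary stars satisfy (\ref{moment}) with $W_0=\emptyset$ and
$\Lambda=n\gamma^{h-1} \cdot 32p \cdot 2 \leq 64\sigma^{-h}$. Hence the third event has probability at most $\sigma^{-500hj}=n^{-5h}$, too.

It follows that $z$ is bad with probability at most $3n^{-5h} \leq n^{-4}\omega_z(Y_0)$, and the expected number of bad vertices is at most
\[ n^{-4}(\mu|Y_0|+|Z|) \leq n^{-4}(n^{1/100}+80)|Y_0|. \]
Discard every sound star whose center or one of whose leaves is an out-neighbor of a bad vertex. Each bad vertex accounts for at most
$(20j+1)n$ sound stars, so by (\ref{Phi}) the expected number of discarded stars is at most $\Phi/10$.
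Let $B$ and $R'$ be the sets of centers and of leaves of the remaining sound stars. Then
$\mathbb{E}|B| \geq 3\Phi/5 \geq 3\,\mathbb{E}|R|/10$, so some outcome satisfies (\ref{goal}).

A bad vertex has no out-neighbor in $B \cup R'$. If $d_z(Y_0) \geq 2j$ and $z$ is not bad, then $|R' \cap N^+(z)|<500j$, and at most $6h \cdot 20j/h=120j$
sound stars are $z$-special, so that $|B \cap N^+(z)| \leq 620j$. Therefore, $R'$ and $B$ are thin.
\hspace*{\fill}$\Box$

\section{Separations in graphs without small \boldmath$\ell$-connected subgraphs}
\label{S3}

A {\em separation} of a graph is a pair $(P,Q)$ of sets whose union is the vertex set, such that no edge joins $P-Q$ to $Q-P$.
Its {\em order} is $|P \cap Q|$. The next lemma provides large sets which lie almost entirely on one side of each separation of small order.

\begin{lemma}
  \label{L2}
  Let $s:=4000\ell$ and $n \geq 40s$, and suppose that $G$ has no $\ell$-connected subgraph on at most $2s$ vertices.
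  \begin{itemize}
    \item[(i)]
      If $|Y| \leq 100n$, then fewer than $s$ vertices have at least $n/8$ neighbors in $Y$.
    \item[(ii)]
      Let $G'$ be an induced subgraph of $G$ of minimum degree at least $n/2$, and let $U \subseteq V(G')$ be inclusion minimal subject to
      $|U| \geq s$ and $|N_{G'}(U)| \leq 20n$. Then $|U|>80n$. Moreover, if $(P,Q)$ is a separation of order at most $10n$
      of an induced subgraph of $G$ containing $U \cup N_{G'}(U)$, then $|U-P|<s$ or $|U-Q|<s$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
If (i) fails, take a set $X$ of $s$ such vertices. Each has at least $n/10$ neighbors in $Y-X$. A random $s$-subset of $Y-X$ is joined to $X$
by at least $s^2/1000=4\ell s$ edges in expectation. So some subgraph on $2s$ vertices has average degree at least $4\ell$,
and {\sc Mader}'s theorem gives a contradiction.

In (ii), each vertex of $U$ has at least $n/2$ neighbors in $U \cup N_{G'}(U)$, so $|U|>80n$ by (i).
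The sets $N_{G'}(U)-Q$ and $N_{G'}(U)-P$ are disjoint, and by symmetry we may assume that the first one has at most $10n$ elements.
Together with $P \cap Q$, it covers $N_{G'}(U-Q)$. By minimality, either $|U-Q|<s$, or $U-Q=U$ and hence $U-P=\emptyset$.
\hspace*{\fill}$\Box$

\medskip

We call a set $U$ as in (ii) a {\em core} of $G'$. We also need the observation that a system of disjoint paths can be enlarged
at little expense to the degrees of the other vertices. An {\em $S,S'$-path} meets $S$ exactly in its first and $S'$ exactly in its last vertex.

\begin{lemma}
  \label{L3}
  Let $V_0$ be the vertex set of $r$ disjoint $S,S'$-paths in a graph $G$ which has $r+1$ disjoint $S,S'$-paths.
  Then there is a set $W \subseteq V(G)-V_0$ such that $G[V_0 \cup W]$ has $r+1$ disjoint $S,S'$-paths and every vertex outside $V_0$
  has at most three neighbors in $W$.
\end{lemma}

{\bf Proof.}
Form the usual network: Each vertex $v$ becomes an arc $v^-v^+$ of capacity $1$, each edge $uv$ becomes two arcs $u^+v^-$, $v^+u^-$
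of infinite capacity, and a source and a sink are attached to $S$ and $S'$. The given paths define a flow of value $r$.
Take a shortest augmenting path, and let $w_1,\dots,w_q$ be the vertices outside $V_0$ whose arcs it traverses, in this order.
With $W:=\{w_1,\dots,w_q\}$, the augmented flow yields the required paths.
If $v \notin V_0$ had four neighbors in $W$, then it would be adjacent to $w_i,w_{i'}$ with $i' \geq i+3$.
The augmenting path takes at least five arcs from $w_i^+$ to $w_{i'}^-$, whereas $w_i^+v^-v^+w_{i'}^-$ is a residual path with three arcs,
contradiction.
\hspace*{\fill}$\Box$

\section{Removable \boldmath$\ell$-connected subgraphs in \boldmath$k$-connected graphs}
\label{S4}

For a sufficiently large absolute constant $C$ and integers $k \geq 1$, $\ell \geq 2$, let
\[ c(k,\ell):=\begin{cases} C\ell & \mbox{if } k \geq \ell^{C\ell},\\ C(\ell+\lceil \log k \rceil) & \mbox{otherwise.} \end{cases} \]
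Thus $c(k,\ell)=O(\ell\log\ell)$ uniformly in $k$.

\begin{theorem}
  \label{T2}
  Every $k$-connected graph $G$ of minimum degree at least $k+c(k,\ell)$ has an induced $\ell$-connected subgraph $H$ such that
  $|V(H)| \leq 8000\ell$, or $G-X$ is $k$-connected for every $X \subseteq V(H)$.
\end{theorem}

{\bf Proof.}
Let $s:=4000\ell$ and $j:=300s$. Put $b:=620j$ if $k \geq j^{1000j}$, and $b:=620j+\lceil \log k \rceil$ otherwise. Let $n:=k+8b$.
If $C$ is large enough then $8b \leq c(k,\ell)$, so we may fix out-neighborhoods as in Section \ref{S2}.
Since $n \leq 2^jk$, the numerical assumptions of Lemma \ref{L1} hold.
A good set contains at most $2b \leq n/4$ out-neighbors of each vertex, so its deletion leaves minimum degree at least $k+s$.

Suppose that $G$ is a counterexample. Then Lemma \ref{L2} applies to $G$.
Let us call $(A,F)$ a {\em trap} if $A$ is good, $G-A$ is $k$-connected, and $F \subseteq V(G)-A$ satisfies $|N_{G-A}(F)|=k$.
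Traps arise as follows.
\begin{itemize}
  \item[(**)]
    If $D$ is good and $G[D]$ has average degree at least $4\ell$, then there are $x \in X \subseteq D$ and a separation $(P,Q)$ of $G-X$
    of order less than $k$ such that $(X-\{x\},P-Q)$ and $(X-\{x\},Q-P)$ are traps.
\end{itemize}
Indeed, $G[D]$ has an induced $\ell$-connected subgraph, so there is a minimal $X \subseteq D$ such that $G-X$ is not $k$-connected.
Take any $x \in X$. As $G-X$ has minimum degree at least $k$, it has a separation $(P,Q)$ of order less than $k$ with $P-Q$ and $Q-P$ nonempty.
In the $k$-connected graph $G-(X-\{x\})$, both of these sets must have the neighborhood $(P \cap Q) \cup \{x\}$, of size $k$. This proves (**).

Lemma \ref{L1} with $Y_0=V(G)$, followed by (**), shows that there is a trap. Choose a trap $(A,F)$ with $|A \cup F|$ minimum, and let
\[ G':=G-A, \qquad S:=N_{G'}(F), \qquad G_0:=G[A \cup F \cup S]. \]
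Every path in $G'$ which starts in $S$, has no further vertex in $S$, and ends in $F$ is contained in $G_0$.

\medskip

{\bf Step I.} {\em A new dense set, and a core next to it.}

Since $G'$ has minimum degree at least $k+s$, we have $|F| \geq s$. So $F$ contains a core $U$ of $G'$.
Take a maximum matching among the edges between $U$ and $N_{G'}(U)$, and let $Z_0$ be the set of its endvertices in $U$. Put
\[ Z:=Z_0 \cup N_{G'}(U), \qquad Y_0:=U-Z_0. \]
Then $|Z| \leq 40n$, $|Y_0|>60n$, and $N_G(Y_0) \subseteq A \cup Z$. By Lemma \ref{L2}(i), all but fewer than $s$ vertices of $Y_0$
have at least $n-n/4-n/8>n/2$ out-neighbors in $Y_0$. Splitting $A$ into two thin sets, we obtain from Lemma \ref{L1} a nonempty good set
$A' \subseteq Y_0 \cup A$ which spans $e \geq 10s|A'|$ edges.

Some vertex has at least $n/2$ out-neighbors in $Y_0$, so $|U-A'| \geq n/4 \geq s$. The graph $G'':=G-(A \cup A')$ has minimum degree at least $n/2$,
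and $N_{G''}(U-A') \subseteq N_{G'}(U)$. Hence $U-A'$ contains a core $\Omega$ of $G''$. Observe that
\[ \Omega \cup N_{G''}(\Omega) \subseteq (F \cup S)-A'. \]
Thus Lemma \ref{L2}(ii) can be applied to $\Omega$ in both $G_0-D$ and $G-D$, for any $D \subseteq A'$.

\medskip

{\bf Step II.} {\em Linking most of $S$ to $\Omega$.}

Give capacity $1/10$ to the vertices of $G'$ in $A'$, and capacity $1$ to all other vertices of $G'$.
We claim that every $T \subseteq V(G')$ which meets all $S,\Omega$-paths of $G'$ has total capacity at least $k-s$.

We may assume that $|T| \leq 10k$. There is a separation $(P,Q)$ of $G'$ with $P \cap Q=T$, $S \subseteq P$, and $\Omega \subseteq Q$.
As $U-P$ contains $\Omega-T$, which has more than $70n$ elements, Lemma \ref{L2}(ii) yields $|U-Q|<s$.
By {\sc K\H{o}nig}'s theorem, the edges between $U$ and $N_{G'}(U)$ are covered by a set $K$ consisting of one endvertex of each edge
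of our matching. Let
\[ K':=(K \cap U \cap P) \cup ((K-U)-Q). \]
Consider an $S,U$-path in $G'$ avoiding $T-U$, with last edge $vu$, where $u \in U$. All its vertices except $u$ lie in $P-Q$.
So $u \in P$, and one of $u,v$ belongs to $K'$. Thus $(T-U) \cup K'$ meets all $S,U$-paths, and it has at least $k$ elements
because $G'$ is $k$-connected. On the other hand, the matching edge at any vertex of $K'$ has an endvertex in $Z_0 \cap P$, so that
\[ |K'| \leq |Z_0 \cap P| \leq |Z_0 \cap T|+|U-Q|. \]
Hence $|T-U|+|Z_0 \cap T| \geq k-s$. The vertices counted here are not in $A'$, and the claim follows.

Let $k':=\max\{k-s,0\}$. By the max-flow min-cut theorem, there is a flow of value $k'$ from $S$ to $\Omega$ within these capacities.
Charge a unit of flow through $v \in A'$ the degree of $v$ in $G[A']$, and charge nothing elsewhere. Then our flow costs at most $2e/10$.
Now raise all capacities to $1$. By the integrality of minimum cost flows, there are $k'$ disjoint $S,\Omega$-paths in $G'$ of total cost at most $e/5$.
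Deleting their vertices from $G[A']$ leaves at least $4e/5 \geq 8s|A'|$ edges. Consequently, there is a nonempty $D_0 \subseteq A'$ such that
$G[D_0]$ has minimum degree at least $8s$ and $G_0-D_0$ has $k'$ disjoint $S,\Omega$-paths.

\medskip

{\bf Step III.} {\em Linking all of $S$.}

For $D \subseteq A'$, a {\em bottleneck for $D$} is a separation $(P,Q)$ of $G_0-D$ with $S \subseteq P$ and $|\Omega-Q|<s$.
Let $r(D)$ be the minimum order of a bottleneck for $D$; the separation $(S,V(G_0)-D)$ shows that $r(D) \leq k$.
For any bottleneck for $D_0$, fewer than $s$ of the paths from Step II end outside $Q$. So $r(D_0) \geq k-2s$.

Suppose that $r:=r(D)<k$ and that $G[D]$ has minimum degree $\delta \geq 4$. We construct a nonempty $D' \subseteq D$ such that $r(D')>r$ and
$G[D']$ has minimum degree at least $\delta-3$.

Choose a bottleneck $(P,Q)$ for $D$ of order $r$ with $Q$ inclusion minimal, and let $(P',Q')$ be any bottleneck for $D$ of order $r$.
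The orders of the separations $(P \cap P',Q \cup Q')$ and $(P \cup P',Q \cap Q')$ add up to $2r$. The first one is a bottleneck,
so the second one has order at most $r$. From $|\Omega-(Q \cap Q')|<2s$ we get $|\Omega-(P \cup P')| \geq |\Omega|-2s-k \geq s$.
By Lemma \ref{L2}(ii), the second separation is a bottleneck as well. The choice of $Q$ thus implies $Q \subseteq Q'$.

A set separating $S$ from $\Omega \cap Q$ in $G_0-D$ gives rise to a bottleneck whose order is the size of that set.
By {\sc Menger}'s theorem, $G_0-D$ therefore has $r$ disjoint $S,(\Omega \cap Q)$-paths. There are $k>r$ disjoint such paths in $G'$, and hence in $G_0$,
since $|\Omega \cap Q| \geq k$. Apply Lemma \ref{L3} in $G_0$, and let $D':=D-W$. Each vertex of $D$ has at least $\delta-3$ neighbors in $D'$,
and $G_0-D'$ has $r+1$ disjoint paths from $S$ to $\Omega \cap Q$. If there were a bottleneck $(P'',Q'')$ for $D'$ of order at most $r$,
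then its restriction to $G_0-D$ would be a bottleneck of order $r$, so that $Q \subseteq Q''$. But then each of these $r+1$ paths meets $P'' \cap Q''$,
contradiction. So $r(D')>r$.

Starting from $D_0$ and repeating this at most $2s$ times, we arrive at a nonempty $D \subseteq A'$ such that $r(D)=k$ and $G[D]$ has
minimum degree at least $2s \geq 4\ell$.

\medskip

{\bf Step IV.} {\em A smaller trap.}

Apply (**) to $D$, obtaining $x$, $X$, and $(P,Q)$. By Lemma \ref{L2}(ii) and symmetry, we may assume that $|\Omega-Q|<s$.
Put $T:=P \cap Q$, $L:=P-Q$, and $J:=A \cup F$; note that $X \subseteq J$.
The restriction of $(P \cup S,Q)$ to $G_0-D$ is a bottleneck for $D$ of order at most $|T \cap J|+|S \cap Q|$.
Since $r(D)=k=|S|$, we infer
\begin{equation}
  \label{count}
  |T \cap J| \geq |S \cap L|.
\end{equation}
All neighbors of the set $L-(J \cup S)$ in $G'$ lie in $(T-J) \cup (S \cap L)$. The latter set avoids $F$ and has at most $|T|<k$ elements by (\ref{count}).
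As $G'$ is $k$-connected, it follows that $L \subseteq J \cup S$. Using (\ref{count}) once more, we obtain
\[ |X \cup L| \leq |J|-|T \cap J|+|S \cap L| \leq |J|. \]
Hence the trap $(X-\{x\},L)$ contradicts the choice of $(A,F)$.
\hspace*{\fill}$\Box$

\medskip

The first alternative in Theorem \ref{T2} cannot be dropped. For even $k$, replace each vertex of a long cycle by a clique on $k/2$ vertices,
and join consecutive cliques completely. This graph is $k$-connected and has minimum degree $3k/2-1$, but each of its vertices lies in a cut of size $k$.
However, a small $H$ is harmless if there is some connectivity to spare, and we get the announced version of Theorem \ref{T1}.

\begin{corollary}
  \label{C1}
  Every $(k+c(k,\ell))$-connected graph $G$ has an induced $\ell$-connected subgraph $H$ such that $G-X$ is $k$-connected for every $X \subseteq V(H)$.
  In particular, $G-V(H)$ is $k$-connected and contains at least $k$ neighbors of each vertex of $H$.
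\end{corollary}

{\bf Proof.}
Apply Theorem \ref{T2} and note that $c(k,\ell) \geq 8000\ell$. For the neighbors of $v \in V(H)$, consider $X=V(H)-\{v\}$.
\hspace*{\fill}$\Box$

\medskip

Taking a member of ${\cal H}$ inside $H$, we obtain:

\begin{corollary}
  \label{C2}
  If all $\ell$-connected graphs have a subgraph in ${\cal H}$, then $f_{\cal H}(k) \leq k+c(k,\ell)$ for every $k$.
\end{corollary}

The complete graph $K_{k+\ell+1}$ shows that the additive term in Corollary \ref{C1} must exceed $\ell$.
So its order of magnitude is best possible for $k \geq \ell^{C\ell}$, and also for $k \leq 2^\ell$. The same is true for subdivisions of complete graphs.

\begin{corollary}
  \label{C3}
  Let ${\cal H}$ be the class of subdivisions of $K_t$, where $t \geq 3$. Then
  \[ k+\binom{\lceil t/2 \rceil}{2} \leq f_{\cal H}(k) \leq k+O(t^2\log t) \]
  for all $k$, and $f_{\cal H}(k)=k+\Theta(t^2)$ for all $k \geq k_0(t)$.
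\end{corollary}

{\bf Proof.}
There is an absolute constant $C'$ such that every graph of average degree at least $C't^2$ contains a subdivision of $K_t$ \cite{BT,KS}.
So Corollary \ref{C2} gives the upper bounds. For the lower bound, let $q:=\binom{\lceil t/2 \rceil}{2}$ and $G:=K_{k+q-1,k+q-1}$.
A subdivision of $K_t$ in $G$ has at least $\lceil t/2 \rceil$ branch vertices in one color class, and hence at least $q$ vertices in the other one.
Its removal leaves fewer than $k$ vertices in the latter class.
\hspace*{\fill}$\Box$

\medskip

If we exclude a complete bipartite graph, then the subdivision can be chosen as an induced subgraph, and no connectivity is lost.

\begin{corollary}
  \label{C4}
  For every graph $F$ and every $q$ there is a $c$ such that, for all $k$, every $k$-connected graph $G$ of minimum degree at least $k+c$
  without a subgraph $K_{q,q}$ has an induced subdivision $H$ of $F$ such that $G-V(H)$ is $k$-connected.
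\end{corollary}

{\bf Proof.}
A graph on $N$ vertices without $K_{q,q}$ has $O_q(N^{2-1/q})$ edges \cite{KST}. So, for large $\ell$, the first alternative of Theorem \ref{T2} does not occur.
Moreover, if $\ell$ is large in terms of $F$ and $q$, then every graph of minimum degree at least $\ell$ without $K_{q,q}$ has an induced
subdivision of $F$ \cite{KOinduced}. Apply this to the induced subgraph provided by Theorem \ref{T2}.
\hspace*{\fill}$\Box$

\section{Concluding remarks}

1. As in \cite{Kriesell}, one may insist that a prescribed vertex survives. More generally, to protect $w$ given vertices in Corollary \ref{C1},
apply it with $\ell+w$ in place of $\ell$ and delete these vertices from $H$.

2. Our bounds leave a gap of at most a factor $O(\log\ell)$ in the range $2^\ell<k<\ell^{C\ell}$, which we have not been able to close.

\begin{problem}
  \label{P1}
  Does Corollary \ref{C1} hold with $O(\ell)$ in place of $c(k,\ell)$ for all $k$?
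\end{problem}

The logarithm enters only through Lemma \ref{L1}. If that lemma holds with $b=O(j)$ for all $n \geq b$, then Section \ref{S4} gives an affirmative answer.

3. By Corollary \ref{C3} there is a least $c$ such that, for all $k$, every $(k+c)$-connected graph has a subdivision of $K_4$ whose removal
leaves a $k$-connected graph. Complete graphs show that $c \geq 4$, whereas our upper bound is very large. It would be interesting to know whether $c=4$.

\end{document}
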